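\documentclass[10pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=2.6cm]{geometry}
\usepackage{hyperref}

\newtheorem{theo}{Theorem}[section]
\newtheorem{lemm}[theo]{Lemma}
\newtheorem{prop}[theo]{Proposition}
\newtheorem{coro}[theo]{Corollary}
\theoremstyle{definition}
\newtheorem{defi}[theo]{Definition}
\newtheorem{rem}[theo]{Remark}
\newtheorem{assum}{Assumption}

\newcommand{\bE}{\mathbb{E}}
\newcommand{\bP}{\mathbb{P}}
\newcommand{\bR}{\mathbb{R}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\1}{\mathbf{1}}
\newcommand{\ep}{\varepsilon}
\newcommand{\diff}{\mathrm{d}}
\numberwithin{equation}{section}
\allowdisplaybreaks

\title{Uniqueness and non-uniqueness for the supercooled Stefan problem with fractional noise: A time change approach}
\author{Claude}
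\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study the probabilistic form of the supercooled Stefan problem, a McKean--Vlasov equation with feedback through hitting times, driven by a fractional Brownian motion with Hurst index $H$. For $H<\frac12$, we prove that physical solutions never branch at a positive time, whatever the initial law and the feedback strength. If the initial density is Lipschitz, or subcritical near the origin, then the physical solution is globally unique through its blow-ups, equals the minimal solution, and is the limit of the particle system. These results hold for a class of Gaussian drivers with singular completely monotone kernels. For every $H>\frac12$, we construct a $C^1$ initial density with two physical solutions. The uniqueness proof rests on a quantitative Slepian inequality for a time change built from the maximal function of the speed of the front.
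\end{abstract}

\noindent\textbf{Keywords:} supercooled Stefan problem; physical solution; fractional Brownian motion; completely monotone kernel; Gaussian comparison; propagation of chaos.

\noindent\textbf{2020 Mathematics Subject Classification}: 60G22; 60G15; 60H30; 60K35; 80A22.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Introduction}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

Let $Z$ be a continuous process with $Z_0=0$, and let $\xi\geq0$ be an independent random variable with law $\nu$ and distribution function $F$. Given $\alpha>0$, consider the McKean--Vlasov equation
\begin{equation}\label{eq_MV}
	X_t=\xi+Z_t-\Lambda_t,\qquad\tau=\inf\{t\geq0:X_t\leq0\},\qquad\Lambda_t=\alpha\bP(\tau\leq t).
\end{equation}
The unknown is the nondecreasing right-continuous function $\Lambda$, with $\Lambda_{0-}:=0$. The feedback can force $\Lambda$ to jump, which is called a \emph{blow-up}, and \eqref{eq_MV} does not determine the size of a jump. Following Delarue, Inglis, Rubenthaler and Tanr\'e \cite{DIRT15}, a solution is called \emph{physical} if
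\begin{equation}\label{eq_physical}
	\Lambda_t-\Lambda_{t-}=\inf\big\{y>0:\alpha\bP(\tau\geq t,\ X_{t-}\leq y)<y\big\},\qquad t\geq0.
\end{equation}
A solution lying below all other solutions is called \emph{minimal}. We ask whether \eqref{eq_physical} selects a single solution.

When $Z$ is a Brownian motion, $\Lambda$ is the freezing front in the one-phase supercooled Stefan problem. Equations of this type also describe neuronal networks and default cascades \cite{DIRT15,HLS19,NS19}. In the Brownian case, Delarue, Nadtochiy and Shkolnikov \cite{DNS22} proved uniqueness of the physical solution for bounded densities which change monotonicity finitely often on compact sets. Mustapha and Shkolnikov \cite{MS23} treated a class of oscillating densities. Mu\~noz \cite{Mu25} showed that uniqueness for a short time implies uniqueness for all times, and Blore and Hambly \cite{BH26} gave further sufficient conditions. Cuchiero, Rigger and Svaluto-Ferro \cite{CRS23} proved that the minimal solution is physical. Baker \cite{Ba23} pointed out that no initial condition with several physical solutions was known.

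Much less is known when the noise has memory. The proofs in \cite{DNS22,Mu25} restart the equation at a singular time and use the heat equation for the density of the surviving particles. Neither step is available without the Markov property, and it is noted in \cite{CRS23} that the method of \cite{DNS22} does not easily extend to other drivers. Ledger and S{\o}jmark \cite{LS20} proved uniqueness for general drivers when the feedback is too weak to produce blow-ups. Cuchiero, Reisinger and Rigger \cite{CRR24} studied \eqref{eq_MV} for arbitrary $\alpha$ and a class of drivers containing fractional Brownian motion (fBm) of any Hurst index $H$. They constructed the minimal solution and a convergent scheme for it. We are not aware of any result on uniqueness of physical solutions through blow-ups for fBm with $H\neq\frac12$. Blow-ups do occur there. Indeed, if $\xi=x\in(0,\frac\alpha2)$ is constant, then $\Lambda_t\geq\alpha\bP(x+Z_t\leq\Lambda_t)$ shows that $\Lambda$ eventually exceeds $x$ but never equals $x$.

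We show that the answer depends on the side of $\frac12$ on which $H$ lies. Our results are as follows.
\begin{itemize}
\item[(i)] For $H<\frac12$, the absorption probability lost by lowering a monotone barrier by $\ep$ on a short time interval can be recovered, up to an arbitrarily small multiple of $\ep$, by a time delay of size $O(\ep)$. See Proposition \ref{prop_key}.
\item[(ii)] For $H<\frac12$ and all $\alpha$ and $\nu$, two physical solutions which agree near $t=0$ agree forever. If $\nu$ has a Lipschitz density, or is subcritical near the origin, then there is exactly one physical solution, it is minimal, and propagation of chaos holds. See Theorem \ref{theo_unique} and Corollary \ref{coro_chaos}.
\item[(iii)] For all $H>\frac12$ and $\alpha>0$, some $C^1$ density with compact support has two physical solutions. See Theorem \ref{theo_nonunique}.
\end{itemize}
Thus, for $H\neq\frac12$, \emph{physical solutions are unique for all Lipschitz initial densities if and only if $H<\frac12$.} We now describe the ideas behind the proofs.

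\underline{About (i).} Put $\beta=H/(1-H)$. A front moving at high speed $v$ absorbs the particles that it overtakes, and also a layer of width of order $v^{-\beta}$ ahead of it. To thicken this layer by $\ep$, one should slow the clock by a relative amount $\ep v^\beta$. The speed of the front may be very irregular, so we replace it by its Hardy--Littlewood maximal function. The total delay is $O(\ep)$ if $\beta<1$, that is, if $H<\frac12$. The rigorous argument uses the Gaussian interpolation of Slepian \cite{Sl62} and Kahane \cite{Ka86}. We keep the off-diagonal terms, of which only the sign is usually needed, and bound them from below. For an earlier use of maximal functions in a uniqueness problem, see \cite{CD08}.

\underline{About (ii).} By (i), a physical solution can be approximated by strict subsolutions which are continuous on the time interval of interest. These cannot touch another solution from below, as in the sliding method \cite{BN91}. We need no information on the density of the surviving particles or on the set of jump times.

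\underline{About (iii).} For a nearly critical density, the front spends a time proportional to $G^{1/\beta}\,\diff x$ near $x$, where $G$ is the mass deficit $x-\alpha F(x)$ smoothed by the noise. A balance of this kind appears in the work of Dembo and Tsai \cite{DT19} on random walks. If $H>\frac12$, then $G\mapsto G^{1/\beta}$ is concave. Hence a late front, which sees a smoother deficit, is delayed further. Oscillations at all small scales turn this instability into non-uniqueness.

Section \ref{sec_pre} introduces sub- and supersolutions and the class of drivers. Sections \ref{sec_time}, \ref{sec_unique} and \ref{sec_non} are devoted to (i), (ii) and (iii), respectively. Remark \ref{rem_open} lists the cases that we do not treat.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Notations, solution concepts and preliminaries}\label{sec_pre}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

\subsection{Notations}

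Set $Y:=\xi+Z$. For a nonempty bounded set $\cC\subset[0,\infty)\times\bR$, define the absorption probability
\[
	\Gamma(\cC):=\bP\Big(\inf_{(s,x)\in\cC}(Y_s-x)\leq0\Big)=\bE\Big[F\Big(\sup_{(s,x)\in\cC}(x-Z_s)\Big)\Big].
\]
For a bounded function $\ell$ on $[0,t]$, we write $\Gamma_t[\ell]:=\Gamma(\{(s,\ell_s):s\leq t\})$.

Let $\cD$ be the set of nondecreasing right-continuous functions $\Lambda:[0,\infty)\to[0,\alpha]$. For $\Lambda\in\cD$ and $x\geq\Lambda_{t-}$, put
\[
	\Gamma_{t,x}[\Lambda]:=\bP\big(Y_s\leq\Lambda_s\text{ for some }s<t,\text{ or }Y_t\leq x\big).
\]
This is nondecreasing in $\Lambda$ and $x$, and $\Gamma_{t,\Lambda_t}[\Lambda]=\Gamma_t[\Lambda]=\bP(\tau\leq t)$. A solution of \eqref{eq_MV} satisfies $\Lambda_{t-}=\alpha\bP(\tau<t)$. Therefore $\Lambda\in\cD$ is a physical solution if and only if
\begin{equation}\label{eq_physical2}
	\Lambda_t=\alpha\Gamma_t[\Lambda]=\inf\{x>\Lambda_{t-}:\alpha\Gamma_{t,x}[\Lambda]<x\},\qquad t\geq0.
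\end{equation}

The \emph{completed graph} of $\Lambda\in\cD$ is $\cG(\Lambda):=\{(t,x):t\geq0,\ \Lambda_{t-}\leq x\leq\Lambda_t\}$. We parametrize it as $(T(u),L(u))_{u\geq0}$ with $T(u)+L(u)=u$, so that $T$ and $L$ are nondecreasing and $1$-Lipschitz. Let $\cG_u(\Lambda)$ be the part with parameter at most $u$. Then $\Gamma(\cG_u(\Lambda))=\Gamma_{T(u),L(u)}[\Lambda]$.

\subsection{Subsolutions, supersolutions and existence}

In this subsection, $Y$ may be any continuous real process, and physical solutions are defined by \eqref{eq_physical2}.

\begin{defi}
A function $\Lambda\in\cD$ is a \emph{subsolution} if $\alpha\Gamma_{t,x}[\Lambda]\geq x$ for all $(t,x)\in\cG(\Lambda)$. It is a \emph{supersolution} if $\alpha\Gamma_t[\Lambda]\leq\Lambda_t$ for all $t\geq0$.
\end{defi}

The subsolution inequality is also required inside the jumps. Every solution is a supersolution, and every physical solution is in addition a subsolution.

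\begin{lemm}\label{lemm_compact}
Let $Y^N\to Y$ in law in $C([0,\infty))$, and let $\Lambda^N$ be a subsolution for $Y^N$. Then there are a subsolution $\Lambda$ for $Y$ and a subsequence along which the parametrizations $(T^N,L^N)$ converge to $(T,L)$ locally uniformly, and
\begin{equation}\label{eq_limits}
	\Lambda_{t-}\leq\liminf_N\Lambda^N_t\leq\limsup_N\Lambda^N_t\leq\Lambda_t,\qquad t\geq0.
\end{equation}
If each $\Lambda^N$ is also a supersolution and $\bP(\min_{s\leq t}(Y_s-\Lambda_s)=0)=0$ for all $t>0$, then $\Lambda$ is also a supersolution.
\end{lemm}

\begin{proof}
The Arzel\`a--Ascoli theorem gives a limit $(T,L)$ along a subsequence. It parametrizes the completed graph of $\Lambda_t:=\max\{L(u):T(u)=t\}$, and \eqref{eq_limits} follows by monotonicity. For each $u$, the variable $U^N_u:=\min_{v\leq u}(Y^N_{T^N(v)}-L^N(v))$ converges in law to $U_u:=\min_{v\leq u}(Y_{T(v)}-L(v))$. By the portmanteau theorem,
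\[
	\alpha\bP(U_u\leq0)\geq\limsup_N\alpha\bP(U^N_u\leq0)\geq L(u),
\]
so $\Lambda$ is a subsolution.

For the last assertion, let $0<t<t'$ and $u=t+\Lambda_t$. Then $\bP(U_u=0)=0$, and $T^N(u)\leq t'$ for large $N$. Hence
\[
	\alpha\Gamma_t[\Lambda]=\lim_N\alpha\bP(U^N_u\leq0)\leq\limsup_N\Lambda^N_{t'}\leq\Lambda_{t'}.
\]
Let $t'\downarrow t$. The case $t=0$ follows by letting $t\downarrow0$.
\end{proof}

Physical solutions can be constructed by Perron's method.

\begin{lemm}\label{lemm_Perron}
\begin{itemize}
\item[(i)] There is a largest subsolution, and it is a physical solution.
\item[(ii)] Let $\ell$ be continuous and nondecreasing on $[0,t_1]$, with $\ell_0=0$ and $\alpha\Gamma_t[\ell]<\ell_t$ for $t\in(0,t_1]$. Suppose that $\alpha\bP(Y_0\leq x)<x$ for some arbitrarily small $x>0$. Then some physical solution satisfies $\Lambda\leq\ell$ on $[0,t_1)$.
\end{itemize}
\end{lemm}

\begin{proof}
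Let $\cS$ be the set of all subsolutions in case (i), and of those lying below $\ell$ on $[0,t_1)$ in case (ii). It contains $0$. It is closed under maxima, since $\cG(\Lambda^1\vee\Lambda^2)\subset\cG(\Lambda^1)\cup\cG(\Lambda^2)$. Choose an increasing sequence in $\cS$ which converges to the supremum of $\cS$ at every rational time. Lemma \ref{lemm_compact} and right-continuity give a largest element $\Lambda$ of $\cS$.

Fix $t$, and let $y\leq\alpha$ be the infimum in \eqref{eq_physical2}. Since $\Lambda$ is a subsolution, we have $y\geq\Lambda_t$ and
\begin{equation}\label{eq_Perron}
	\alpha\Gamma_{t,x}[\Lambda]\geq x\ \text{ for }x\in[\Lambda_{t-},y],\qquad\alpha\Gamma_{t,y}[\Lambda]=y.
\end{equation}
The assertions at $x=y$ use monotonicity in $x$. Set $\Lambda':=\Lambda\vee(y\1_{[t,\infty)})$. A point of $\cG(\Lambda')\setminus\cG(\Lambda)$ is either $(t,x)$ with $x\leq y$, or $(s,y)$ with $s>t$. In the second case $\Gamma_{s,y}[\Lambda']\geq\Gamma_{t,y}[\Lambda]$. Thus $\Lambda'$ is a subsolution by \eqref{eq_Perron}.

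In case (ii), we have $y=0$ if $t=0$. If $0<t<t_1$, then $\alpha\Gamma_{t,\ell_t}[\Lambda]\leq\alpha\Gamma_t[\ell]<\ell_t$, so $y<\ell_t$ by \eqref{eq_Perron}. Hence $\Lambda'\in\cS$ in both cases. Maximality gives $y=\Lambda_t$, and \eqref{eq_physical2} follows.
\end{proof}

\subsection{Gaussian drivers with singular kernels}

Sections \ref{sec_time} and \ref{sec_unique} deal with the following class of drivers.

\begin{assum}\label{assum_Z}
$Z$ is a continuous centered Gaussian process with $Z_0=0$ and $\bE[(Z_t-Z_s)^2]=\gamma(|t-s|)$, where
\[
	\gamma(t)=\int^t_0k(s)\,\diff s,\qquad k(t)=\int_{[0,\infty)}e^{-\theta t}\,\mu(\diff\theta)
\]
for a Borel measure $\mu$. Moreover, there are $H\in(0,\frac12)$ and $c\geq1$ such that $c^{-1}t^{2H-1}\leq k(t)\leq ct^{2H-1}$ for $t\in(0,1]$.
\end{assum}

\begin{rem}
The fBm with $H<\frac12$ corresponds to $\mu(\diff\theta)=\mathrm{const}\cdot\theta^{-2H}\diff\theta$. Its sum with an independent Brownian motion is also covered. In general, the increments of $Z$ are those of a superposition of independent Ornstein--Uhlenbeck processes; representations of this type go back to \cite{CC98}. Since $k$ is nonincreasing, $\gamma(|t-s|)$ is a metric. The bounds $k(t)\asymp t^{2H-1}$ and $\gamma(t)\asymp t^{2H}$ hold on every bounded interval.
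\end{rem}

Let $\Phi$ be the standard normal distribution function. For the standard facts on Gaussian measures used below, see \cite{Bo98}.

\begin{lemm}\label{lemm_Gauss}
Under Assumption \ref{assum_Z}, the following hold.
\begin{itemize}
\item[(i)] For each $\chi\in C^\infty_c((0,\infty))$, there is $\cN$ in the closed linear span of $Z$ such that $\bE[\cN Z_t]=\chi(t)$ for all $t$.
\item[(ii)] $\psi(a):=\sup_{0<r\leq1}\bP(\max_{s\leq r}Z_s\leq ar^H)\to0$ as $a\downarrow0$.
\item[(iii)] Let $\Lambda\in\cD$, $t>0$ and $M=\max_{s\leq t}(\Lambda_s-Z_s)$. Then $y\mapsto\Phi^{-1}(\bP(M\leq y))$ is finite and concave on $(\Lambda_0,\infty)$, and $M$ has no atoms.
\end{itemize}
\end{lemm}

\begin{proof}
(i) Integrating the spectral representation of each exponential against $\mu$, we get
\[
	\gamma(t)=\int_\bR|e^{i\omega t}-1|^2\varsigma(\omega)\,\diff\omega,\qquad\varsigma(\omega):=\frac1{2\pi}\int\frac{\mu(\diff\theta)}{\theta^2+\omega^2}\geq\frac{c'}{1+\omega^2},
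\]
with $c'>0$. Also $\chi(t)=\frac1{2\pi}\int(e^{i\omega t}-1)\hat\chi(\omega)\,\diff\omega$, and $\int|\hat\chi|^2/\varsigma<\infty$. By the Cauchy--Schwarz inequality, $Z_t\mapsto\chi(t)$ extends to a bounded linear functional on the span of $Z$. Now apply the Riesz theorem.

(ii) For $s<t$ we have $\bE[Z_sZ_t]\leq\gamma(s)$. So there is $\zeta\in(0,1)$, independent of $r$, such that the variables $Z_{r\zeta^j}$, $j\geq1$, have pairwise correlations at most $\frac12$. Let $N_0,\dots,N_n$ be independent standard normal variables. Slepian's inequality gives
\[
	\psi(a)\leq\bP\big(N_j-N_0\leq Ca\zeta^{-nH}\text{ for }j=1,\dots,n\big).
\]
The right-hand side tends to $\frac1{n+1}$ as $a\downarrow0$, and $n$ is arbitrary.

(iii) If $y>\Lambda_0$, there is $\chi\in C^\infty_c((0,\infty))$ with $\max_{s\leq t}(\Lambda_s-\chi(s))<y$. By (i), $\chi$ belongs to the Cameron--Martin space, hence to the support of the law of $Z$. Thus $\bP(M\leq y)>0$, and clearly $\bP(M\leq y)<1$. Concavity is Ehrhard's inequality \cite{Eh83} for the convex sets $\{M\leq y\}$, and it excludes atoms in $(\Lambda_0,\infty)$. Finally, $\bP(M\leq\Lambda_0)\leq\bP(Z\geq0\text{ on }[0,t])=0$ by (ii) and symmetry.
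\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Variation of the absorption probability under time changes}\label{sec_time}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

Let Assumption \ref{assum_Z} hold. In this section $\xi$ may take negative values. We fix $t_0$ and work in one of two settings:
\begin{itemize}
\item[(P)] $t_0>0$, and $\nu$ is arbitrary;
\item[(L)] $t_0=0$, and $\nu$ has a Lipschitz density $f$ on $\bR$.
\end{itemize}
In setting (P), fix $\chi\in C^\infty_c((0,\infty))$ with $0\leq\chi\leq1$ and $\chi=1$ on $[t_0/2,t_0+2]$. In setting (L), put $\chi\equiv1$. Positive constants denoted by $c$, $C$, $C_0$ and $C_1$ depend only on $\gamma$, $\alpha$, $t_0$ and, in setting (L), on $f$.

\subsection{An interpolation inequality}

Consider real numbers $x_i$ and $h_i$, $1\leq i\leq n$, together with times and delays such that
\begin{equation}\label{eq_grid}
	0\leq s_1\leq\dots\leq s_n,\qquad0\leq\eta_1\leq\dots\leq\eta_n,\qquad s_n+\eta_n\leq t_0+2,\qquad\eta_i=0\text{ for }i\notin I_0,
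\end{equation}
where $I_0:=\{i:s_i\geq t_0/2\}$. For $\rho>0$, let $g$ be smooth and nondecreasing, with $g=0$ on $(-\infty,\rho]$ and $g=1$ on $[2\rho,\infty)$. For $\lambda\in[0,1]$ and $1\leq i\leq n$, set
\[
	t_i:=s_i+\lambda\eta_i,\qquad y_i:=Y_{t_i}-x_i+\lambda h_i,\qquad S(y):=\prod^n_{i=1}g(y_i),\qquad Q(\lambda):=\bE[S(y)].
\]
Thus $Q$ is a smoothed survival probability. We abbreviate
\[
	\chi_i:=\chi(t_i),\qquad m_i:=\bE[\partial_iS(y)],\qquad\pi_{ij}:=\bE[\partial_i\partial_jS(y)].
\]
Note that $\partial_iS\geq0$, and that $\pi_{ij}\geq0$ for $i\neq j$. The point of the next lemma is that its constant does not depend on $n$, $\rho$ or the above data.

\begin{lemm}\label{lemm_bounds}
There is a constant $C_0$ such that, for every event $A$ determined by the increments $Z_{t_i}-Z_{t_j}$ with $i,j\in I_0$,
\begin{equation}\label{eq_bounds}
	\sum_{i\in I_0}\bE[\1_A\partial_iS]\leq C_0\bP(A)^{1/2},\qquad\sum_{i\in I_0}\Big|\sum^n_{j=1}\chi_j\pi_{ij}\Big|\leq C_0.
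\end{equation}
\end{lemm}

\begin{proof}
Put $\partial_\chi:=\sum_j\chi_j\partial_j$, so that $\sum_{i\in I_0}\partial_iS\leq\partial_\chi S$.

In setting (P), take $\cN$ from Lemma \ref{lemm_Gauss} (i), and let $v:=\bE[\cN^2]$. The process $Z-\chi\cN/v$ is independent of $\cN$ and determines $A$. Integration by parts in $\cN$ gives
\[
	\bE[\1_A\partial_\chi S]=\bE[\1_A\cN S]\leq(v\bP(A))^{1/2},\qquad\sum_j\chi_j\pi_{ij}=\bE[\cN\partial_iS].
\]
The second sum in \eqref{eq_bounds} is therefore at most
\[
	\bE[|\cN|\partial_\chi S]=\bE[(\cN|\cN|-v\operatorname{sgn}\cN)S]\leq2v.
\]

In setting (L), $\partial_\chi$ is the derivative in $\xi$, and the Lebesgue integral of $\partial_\chi S$ in $\xi$ equals $1$ for each fixed $Z$. Hence the first sum is at most $\|f\|_\infty\bP(A)$. Moreover, $\sum_j\pi_{ij}=-\int f'(x)\bE[\partial_iS\,|\,\xi=x]\,\diff x$, so the second sum is at most $\|f'\|_\infty$.
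\end{proof}

For $\lambda\in(0,1]$, define
\[
	b_i:=k(t_i)\eta_i,\qquad e_{ij}:=k(|t_i-t_j|)|\eta_i-\eta_j|,\qquad E:=\sum_{i\neq j}\chi_i\chi_je_{ij}\pi_{ij}\geq0,
\]
where $b_i$ and $e_{ij}$ are zero if their second factor is zero.

\begin{lemm}\label{lemm_Slepian}
The function $Q$ is continuous on $[0,1]$, and for $\lambda\in(0,1]$,
\begin{equation}\label{eq_Slepian}
	Q'(\lambda)\leq\sum_ih_im_i+\frac{C_0}2\max_ib_i-\frac14E.
\end{equation}
\end{lemm}

\begin{proof}
By \eqref{eq_grid}, $|t_i-t_j|=|s_i-s_j|+\lambda|\eta_i-\eta_j|$. Hence the derivative of $\bE[Z_{t_i}Z_{t_j}]$ in $\lambda$ is $\frac12(b_i+b_j-e_{ij})$. The Gaussian interpolation formula, applied conditionally on $\xi$, yields
\[
	Q'(\lambda)=\sum_ih_im_i+\frac14\sum_{i,j}(b_i+b_j-e_{ij})\pi_{ij}.
\]
We claim that
\[
	b_i+b_j-e_{ij}\leq b_i\chi_j+\chi_ib_j-\chi_i\chi_je_{ij}.
\]
Equality holds if both or neither of $i,j$ belong to $I_0$, and in particular if $i=j$. If $i\in I_0$ and $j\notin I_0$, the claim reads $(1-\chi_j)b_i\leq(1-\chi_j)e_{ij}$, which holds because $k(t_i)\leq k(t_i-t_j)$. Multiply the claim by $\pi_{ij}$, sum over $i$ and $j$, and use the second bound in \eqref{eq_bounds}.
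\end{proof}

We shall pass from finite sets to barriers as follows.

\begin{lemm}\label{lemm_limit}
Let $\cC'$ be the image of a bounded set $\cC$ under a map $(s,x)\mapsto(s+\eta,x-h)$, where $\eta$ and $h$ are bounded functions on $\cC$. Take an increasing sequence of finite subsets of $\cC$ with dense union. Suppose that, for every small $\rho>0$, the associated functions $Q$ eventually satisfy $Q(1)-Q(0)\leq B$. Then $\Gamma(\cC')\geq\Gamma(\cC)-B$.
\end{lemm}

\begin{proof}
We have $Q(1)\geq\bP(\inf_{\cC'}(Y_s-x)\geq2\rho)$. By continuity of $Y$,
\[
	\limsup Q(0)\leq\bP\big(\inf\nolimits_\cC(Y_s-x)\geq\rho\big)\leq1-\Gamma(\cC).
\]
Combine these bounds and let $\rho\downarrow0$.
\end{proof}

\subsection{Trading height for time}

Since $H<\frac12$, we can fix numbers
\begin{equation}\label{eq_exponents}
	\beta:=\frac H{1-H}\in(H,2H),\qquad\frac1{2H}<q<\frac1\beta.
\end{equation}
The following estimate is the core of the uniqueness proof.

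\begin{prop}\label{prop_key}
For every $\vartheta>0$, there are $\delta\in(0,1)$, $C_*>0$ and $\ep_0>0$ with the following property. Let $\ep\in(0,\ep_0)$, and let $\ell:[0,t_0+\delta]\to[0,\alpha]$ be nondecreasing, and Lipschitz with constant $\ep^{-q}$ on $[t_0,t_0+\delta]$. Then there is a continuous increasing function $\varphi$ with $s\leq\varphi(s)\leq s+C_*\ep$ such that the sets
\[
	\cC_t:=\big\{\big(\varphi(s),\ell_s-\ep\1_{\{s\geq t_0\}}\big):0\leq s\leq t\big\}
\]
satisfy
\begin{equation}\label{eq_key}
	\Gamma(\cC_t)\geq\Gamma_t[\ell]-\vartheta\ep\qquad\text{for all }t\in[t_0+\ep^{1+q},t_0+\delta].
\end{equation}
\end{prop}

\begin{proof}
We use parameters $a\in(0,1)$ and $K\geq1$. At the end we choose $a$, $K$, $\delta$ and $\ep_0$, in this order. The constants $c$, $C$ and $C_1$ do not depend on them. Write $\sigma:=\ep^{1+q}$. We may assume $\sigma\leq\delta$ and, in setting (P), $\delta^\beta\leq t_0/2$.

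\underline{Step 1: The time change.} Extend $\ell'|_{[t_0,t_0+\delta]}$ by zero, and let $(\ell')^*$ be its uncentered maximal function. Set $J:=[(t_0-\delta^\beta)^+,t_0+\delta]$ and
\[
	w(s):=\1_J(s)\Big\{(\ell')^*(s)^\beta+(|s-t_0|+\sigma)^{-H}\Big\},\qquad\eta(s):=K\ep\int^s_0w,\qquad\varphi(s):=s+\eta(s).
\]
The weak type inequality gives $|\{(\ell')^*>z\}|\leq2\alpha/z$. As $H<\beta<1$, every interval $J'\subset J$ satisfies
\begin{equation}\label{eq_Kolmogorov}
	\int_{J'}w\leq\int^\infty_0\beta z^{\beta-1}\min\Big\{|J'|,\frac{2\alpha}z\Big\}\,\diff z+C|J'|^{1-H}\leq C|J'|^{1-\beta}.
\end{equation}
In particular $\eta\leq CK\ep$, which defines $C_*$. Moreover, $\ep\|w\|_\infty\leq\ep^{1-q\beta}+\ep^{1-(1+q)H}$, and both exponents are positive by \eqref{eq_exponents}. We take $\ep_0$ so small that
\begin{equation}\label{eq_bilip}
	0\leq\eta'\leq1,\qquad\eta\leq1.
\end{equation}

Fix $t$ as in \eqref{eq_key} and a grid $s_1<\dots<s_n=t$. Put $I:=\{i:s_i\geq t_0\}\subset I_0$. We apply Lemma \ref{lemm_Slepian} with $x_i=\ell_{s_i}$, $\eta_i=\eta(s_i)$ and $h_i=\ep\1_I(i)$. By \eqref{eq_Kolmogorov}, we have $b_i\leq CK\ep\delta^{\beta(1-\beta)}$ in setting (P), and $b_i\leq CK\ep s_i^{2H-\beta}\leq CK\ep\delta^{2H-\beta}$ in setting (L). With $\varkappa:=\min\{\beta(1-\beta),2H-\beta\}>0$, we obtain
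\begin{equation}\label{eq_Qprime}
	Q'(\lambda)\leq\ep\sum_{i\in I}m_i+CK\ep\delta^\varkappa-\frac14E.
\end{equation}
It remains to bound $\sum_{i\in I}m_i$ in terms of $E$.

\underline{Step 2: The largest slow scale.} Let $r$ be the largest number in $(0,t-t_0]$ such that $\ell_t-\ell_{t-r}\leq ar^H$. It exists because $\ell$ is Lipschitz on $[t_0,t]$, and it does not depend on the grid, $\rho$ or $\lambda$. By maximality and continuity,
\begin{equation}\label{eq_fast}
	\text{if }r<t-t_0,\text{ then }\ell_t-\ell_{t-D}\geq aD^H\text{ for all }D\in[r,t-t_0].
\end{equation}
We deduce that
\begin{equation}\label{eq_wlower}
	w\geq ca^\beta D^{-H}\text{ on }(t-D,t)\qquad\text{whenever }D\geq r\text{ and }t-D\in J.
\end{equation}
Indeed, if $D<t-t_0$, then $(\ell')^*\geq aD^{H-1}$ on this interval by \eqref{eq_fast}, and $(H-1)\beta=-H$. If $D\geq t-t_0$, then $D\geq\sigma$ and $t_0\in[t-D,t]$, so $|s-t_0|+\sigma\leq2D$ on this interval.

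\underline{Step 3: A pointwise inequality.} For $i\in I$, put $V_i:=Z_{t_n}-Z_{t_i}$ and $D_i:=\max\{r,t-s_i\}\leq\delta$. Consider the event
\[
	A:=\{V_j\leq2ar^H\text{ for all }j\text{ with }s_j\geq t-r\}.
\]
The process $(Z_{t_n}-Z_{t_n-s})_{s\leq r}$ has the law of $(Z_s)_{s\leq r}$. As the grid is refined, the times $t_j$ occurring in $A$ become dense in an interval containing $[t_n-r,t_n]$, uniformly in $\lambda$ by \eqref{eq_bilip}. Since $Z$ is continuous, $\bP(A)\leq\psi(3a)+a$ for all $\lambda$ once the grid is fine enough.

We claim that, for $i\in I$,
\begin{equation}\label{eq_pointwise}
	V_i+\rho\geq aD_i^H\1_{A^c}\qquad\text{on }\{\partial_iS\neq0\}.
\end{equation}
On this event, $y_i\leq2\rho$ and $y_j\geq\rho$ for all $j$. Hence
\[
	Z_{t_j}-Z_{t_i}+\rho\geq\ell_{s_j}-\ell_{s_i},\qquad j\in I.
\]
The choice $j=n$ gives $V_i+\rho\geq\ell_t-\ell_{s_i}\geq0$. If $t-s_i>r$, the claim now follows from \eqref{eq_fast}. If $t-s_i\leq r$ and $A$ fails, choose $j$ with $s_j\geq t-r$ and $V_j>2ar^H$. Then $V_i+\rho\geq V_j+\ell_{s_j}-\ell_{s_i}\geq ar^H$ by the definition of $r$. This proves \eqref{eq_pointwise}.

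Multiply \eqref{eq_pointwise} by $D_i^{-H}\partial_iS$, take expectations and sum over $i\in I$. By the first bound in \eqref{eq_bounds},
\begin{equation}\label{eq_msum}
	a\sum_{i\in I}m_i\leq\sum_{i\in I}D_i^{-H}\bE[V_i\partial_iS]+C_0\rho r^{-H}+aC_0(\psi(3a)+a)^{1/2}.
\end{equation}

\underline{Step 4: Integration by parts.} Write $\gamma_{ij}:=\gamma(|t_i-t_j|)$. For $i\in I$, set $c_i:=\bE[V_iZ_{t_i}]$ and $R_{ij}:=\bE[V_iZ_{t_j}]-\chi_jc_i$. Since $R_{ii}=0$, Gaussian integration by parts gives
\begin{equation}\label{eq_IBP}
	\bE[V_i\partial_iS]=c_i\sum_j\chi_j\pi_{ij}+\sum_{j\neq i}R_{ij}\pi_{ij}.
\end{equation}
We have $c_i=\frac12\{\gamma(t_n)-\gamma(t_i)-\gamma_{in}\}\in[-\frac12\gamma_{in},0]$. By \eqref{eq_bilip}, it follows that
\begin{equation}\label{eq_ci}
	D_i^{-H}|c_i|\leq D_i^{-H}\gamma_{in}\leq C\delta^H.
\end{equation}
Next,
\[
	R_{ij}=\frac{\chi_j}2(\gamma_{in}+\gamma_{ij}-\gamma_{jn})+(1-\chi_j)\bE[V_iZ_{t_j}].
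\]
If $\chi_j<1$, then $t_j<t_i$, and $\bE[V_iZ_{t_j}]=\frac12\int^{t_n}_{t_i}\{k(s)-k(s-t_j)\}\,\diff s\leq0$. The triangle inequality for the metric $\gamma(|t-s|)$ therefore shows that
\begin{equation}\label{eq_Rij}
	R_{ij}\leq\chi_j\min\{\gamma_{in},\gamma_{ij}\}.
\end{equation}
We claim that
\begin{equation}\label{eq_domination}
	D_i^{-H}\min\{\gamma_{in},\gamma_{ij}\}\leq Ca^{-\beta}\,k(|t_i-t_j|)\Big|\int^{s_j}_{s_i}w\Big|=\frac{Ca^{-\beta}}{K\ep}e_{ij},\qquad i\in I,\ j\neq i.
\end{equation}
Let $\Delta:=|s_i-s_j|$, so that $\Delta\leq|t_i-t_j|\leq2\Delta$.

Suppose first that $s_j\in J$, and put $D:=\max\{D_i,t-s_j\}\leq D_i+\Delta$. The left-hand side of \eqref{eq_domination} is at most
\[
	CD_i^{-H}\min\{D_i,\Delta\}^{2H}\leq C\Delta^{2H}\max\{D_i,\Delta\}^{-H}\leq C\Delta^{2H}D^{-H}.
\]
On the other hand, \eqref{eq_wlower} gives $k(|t_i-t_j|)|\int^{s_j}_{s_i}w|\geq ca^\beta\Delta^{2H}D^{-H}$.

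Suppose next that $s_j\notin J$, so that $s_j<t_0-\delta^\beta$. Then $k(|t_i-t_j|)\geq k(t_0+2)>0$ and
\[
	\int^{s_i}_{s_j}w\geq\int^{\delta^\beta}_0(s+\sigma)^{-H}\,\diff s\geq c\delta^{\beta(1-H)}=c\delta^H,
\]
while the left-hand side of \eqref{eq_domination} is at most $C\delta^H$ by \eqref{eq_ci}. This proves \eqref{eq_domination}.

\underline{Step 5: Choice of the parameters.} Recall that $\pi_{ij}\geq0$ for $j\neq i$, and that $\chi_i=1$ for $i\in I$. From \eqref{eq_IBP}--\eqref{eq_domination} and the second bound in \eqref{eq_bounds}, we get
\[
	\sum_{i\in I}D_i^{-H}\bE[V_i\partial_iS]\leq C_1\delta^H+\frac{C_1a^{-\beta}}{K\ep}E.
\]
Insert this into \eqref{eq_msum}, and then into \eqref{eq_Qprime}. If $K\geq4C_1a^{-1-\beta}$, the terms containing $E$ have a nonpositive sum, and
\[
	\frac{Q'(\lambda)}\ep\leq C_0(\psi(3a)+a)^{1/2}+\Big\{\frac{C_1\delta^H}a+CK\delta^\varkappa\Big\}+\frac{C_0\rho}{ar^H}.
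\]
By Lemma \ref{lemm_Gauss} (ii), we can choose $a$ so that the first term is at most $\vartheta/3$. Then fix $K$, choose $\delta$ so that the second term is at most $\vartheta/3$, and choose $\ep_0$ as in Step 1. None of these choices depends on $\ell$ or $t$. The last term is at most $\vartheta/3$ for small $\rho$. Hence $Q(1)-Q(0)\leq\vartheta\ep$ for small $\rho$ and fine grids, and Lemma \ref{lemm_limit} gives \eqref{eq_key}.
\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Comparison principle and uniqueness for $H<\frac12$}\label{sec_unique}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

We return to $\xi\geq0$. The following condition is needed only at the initial time.

\begin{assum}\label{assum_nu}
At least one of the following holds:
\begin{itemize}
\item[(a)] $\nu$ has a density $f$ which is Lipschitz on $[0,\infty)$;
\item[(b)] for some $x_*>0$, the restriction of $\nu$ to $[0,x_*)$ has a density bounded by a constant $f_*<1/\alpha$.
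\end{itemize}
\end{assum}

In (a), the value $f(0)$ is arbitrary, and $f$ may cross the critical level $1/\alpha$ infinitely often. In (b), $\nu$ is arbitrary on $[x_*,\infty)$.

\begin{prop}\label{prop_comparison}
Let Assumption \ref{assum_Z} hold, and let $\Lambda$ be a subsolution and $\bar\Lambda$ a supersolution. Suppose either that $\Lambda\leq\bar\Lambda$ on $[0,t_0)$ for some $t_0>0$, or that Assumption \ref{assum_nu} holds. Then $\Lambda\leq\bar\Lambda$ on $[0,\infty)$.
\end{prop}

\begin{proof}
Redefine $t_0\geq0$ as the largest time such that $\Lambda\leq\bar\Lambda$ on $[0,t_0)$, and suppose that it is finite. We reach a contradiction by extending the inequality to $[0,t_0+\delta)$ for some $\delta>0$.

\underline{Case 1: $t_0>0$.} We are in setting (P). Take $\delta$ from Proposition \ref{prop_key} with $\vartheta=1/(4\alpha)$, and let $\ep$ be small.

We first make the front Lipschitz. Let $(T,L)$ parametrize $\cG(\Lambda)$, and put
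\[
	u_0:=t_0+\Lambda_{t_0-},\qquad T_\ep(u):=T(u)+\ep^q(L(u)-L(u_0))^+.
\]
The map $T_\ep$ is an increasing homeomorphism of $[u_0,\infty)$ onto $[t_0,\infty)$. Define $\ell_s:=\Lambda_s$ for $s<t_0$, and $\ell_{T_\ep(u)}:=L(u)$ for $u\geq u_0$. Then $\ell$ is nondecreasing, it is $\ep^{-q}$-Lipschitz on $[t_0,\infty)$, and
\begin{equation}\label{eq_ell}
	\ell_{t_0}=\Lambda_{t_0-},\qquad\ell_{s+\alpha\ep^q}\geq\Lambda_s\quad\text{for }s\geq t_0.
\end{equation}
Let $t=T_\ep(u)\in[t_0,t_0+\delta]$. Apply Lemma \ref{lemm_Slepian} to finite subsets of $\cG_u(\Lambda)$, with $h_i=0$ and the delays $T_\ep-T\leq\alpha\ep^q$. Since $b_i\leq k(\lambda\eta_i)\eta_i$, we get $Q'(\lambda)\leq C\lambda^{2H-1}\ep^{2Hq}$. The delayed set has absorption probability $\Gamma_t[\ell]$. Lemma \ref{lemm_limit} and the subsolution property give
\begin{equation}\label{eq_first}
	\Gamma_t[\ell]\geq\Gamma(\cG_u(\Lambda))-C\ep^{2Hq}\geq\ell_t/\alpha-C\ep^{2Hq}.
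\end{equation}
Now take $\varphi$ and $\cC_t$ from Proposition \ref{prop_key}. As $2Hq>1$, for small $\ep$ we have
\begin{equation}\label{eq_strict}
	\alpha\Gamma(\cC_t)\geq\ell_t-C\ep^{2Hq}-\frac\ep2>\ell_t-\ep,\qquad t\in[t_0+\ep^{1+q},t_0+\delta].
\end{equation}

We claim that
\begin{equation}\label{eq_below}
	\ell_t-\ep\leq\bar\Lambda_{\varphi(t)},\qquad t\in[t_0,t_0+\delta].
\end{equation}
For $t\leq t_0+\ep^{1+q}$, this follows from $\ell_t-\ep\leq\ell_{t_0}=\Lambda_{t_0-}\leq\bar\Lambda_{t_0}$. Suppose that \eqref{eq_below} fails somewhere, and let $t_*\geq t_0+\ep^{1+q}$ be the infimum of the times at which it fails. The functions $\ell$ and $\varphi$ are continuous on $[t_0,t_0+\delta]$, and $\bar\Lambda$ is nondecreasing and right-continuous. Hence $\ell_{t_*}-\ep=\bar\Lambda_{\varphi(t_*)}$. For $s<t_0$, we also have $\ell_s=\Lambda_s\leq\bar\Lambda_{\varphi(s)}$. So $\cC_{t_*}$ lies below the graph of $\bar\Lambda$ over $[0,\varphi(t_*)]$, and \eqref{eq_strict} yields
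\[
	\bar\Lambda_{\varphi(t_*)}\geq\alpha\Gamma_{\varphi(t_*)}[\bar\Lambda]\geq\alpha\Gamma(\cC_{t_*})>\ell_{t_*}-\ep.
\]
This contradiction proves \eqref{eq_below}.

Let $s\in[t_0,t_0+\delta)$. By \eqref{eq_ell} and \eqref{eq_below}, $\Lambda_s\leq\bar\Lambda_{s+\alpha\ep^q+C_*\ep}+\ep$ for small $\ep$. Letting $\ep\downarrow0$ gives $\Lambda_s\leq\bar\Lambda_s$.

\underline{Case 2: $t_0=0$ and (a) holds.} The density $\frac12f(|x|)$ is Lipschitz on $\bR$, so it falls under setting (L). Denote its distribution function and absorption probability by $\tilde F$ and $\tilde\Gamma$. We have $F\geq2\tilde F-1$, with equality on $[0,\infty)$. Hence
\[
	\Gamma(\cC')-\Gamma(\cC)\geq2\{\tilde\Gamma(\cC')-\tilde\Gamma(\cC)\}\qquad\text{whenever }(0,0)\in\cC.
\]
Both $\cG_u(\Lambda)$ and the graph of $\ell$ contain $(0,0)$. Therefore \eqref{eq_key} and \eqref{eq_first} hold for $\Gamma$ with doubled error terms. This still gives \eqref{eq_strict}, and the rest of Case 1 applies without change.

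\underline{Case 3: $t_0=0$ and (b) holds.} Here we use a local form of the contraction argument of \cite{LS20}. Since $\alpha F(x)<x$ for small $x>0$, the subsolution satisfies $\Lambda_0=0$. Take $\delta$ with $\Lambda_\delta\leq x_*/4$, and put $D:=\sup_{s\leq\delta}(\Lambda_s-\bar\Lambda_s)^+\leq x_*/4$. For $t\in(0,\delta]$, let $M:=\max_{s\leq t}((\Lambda\wedge\bar\Lambda)_s-Z_s)$. Then
\[
	\Lambda_t-\bar\Lambda_t\leq\alpha\bP(M<\xi\leq M+D)\leq\alpha f_*D+\alpha\sup_{x\geq x_*}\bP(x-D\leq M<x).
\]
By Lemma \ref{lemm_Gauss} (iii), $z(y):=\Phi^{-1}(\bP(M\leq y))$ is concave on $(0,\infty)$. Also $z(x_*/2)\to\infty$ as $\delta\downarrow0$, uniformly in $t$. So, for small $\delta$ and $y\geq3x_*/4$, the density of $M$ is
\[
	\Phi'(z(y))z'(y)\leq\frac4{x_*}\Phi'(z(y))z(y).
\]
This tends to $0$ as $\delta\downarrow0$, uniformly in $t$ and $y$. Thus $D\leq(\alpha f_*+o(1))D$, and $D=0$ for small $\delta$.
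\end{proof}

We arrive at our main result.

\begin{theo}\label{theo_unique}
Let $\alpha>0$, and let $Z$ satisfy Assumption \ref{assum_Z}; for instance, let $Z$ be an fBm with $H<\frac12$.
\begin{itemize}
\item[(i)] For every initial law $\nu$ on $[0,\infty)$, a physical solution of \eqref{eq_MV} exists. Two physical solutions which agree on $[0,t_0)$ for some $t_0>0$ agree on $[0,\infty)$.
\item[(ii)] Under Assumption \ref{assum_nu}, there is exactly one physical solution, and it is the minimal solution.
\end{itemize}
\end{theo}

\begin{proof}
Existence is Lemma \ref{lemm_Perron} (i). A physical solution is a subsolution and every solution is a supersolution, so the other assertions follow from Proposition \ref{prop_comparison}.
\end{proof}

For fBm, it follows under Assumption \ref{assum_nu} that the limit of the time-stepping scheme of \cite{CRR24} is the physical solution. We also obtain stability and the mean-field limit. Let $(\xi^i,Z^i)$, $i\geq1$, be independent copies of $(\xi,Z)$. The particle system
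\begin{equation}\label{eq_particles}
	X^i_t=\xi^i+Z^i_t-\Lambda^N_t,\qquad\Lambda^N_t=\frac\alpha N\#\Big\{i\leq N:\min_{s\leq t}X^i_s\leq0\Big\}
\end{equation}
is understood with the usual cascade rule. That is, $\Lambda^N$ is a physical solution for the empirical law of the paths $\xi^i+Z^i$, $i\leq N$.

\begin{coro}\label{coro_chaos}
Let Assumptions \ref{assum_Z} and \ref{assum_nu} hold, and let $\Lambda$ be the physical solution. If $Y^N\to Y$ in law in $C([0,\infty))$ and $\Lambda^N$ is any physical solution for $Y^N$, then $\Lambda^N_t\to\Lambda_t$ at all continuity points of $\Lambda$. In particular, this convergence holds almost surely for the particle system \eqref{eq_particles}.
\end{coro}

\begin{proof}
Since $\xi$ and $Z$ are independent, Lemma \ref{lemm_Gauss} (iii) gives the last hypothesis of Lemma \ref{lemm_compact}. So every subsequence has a further subsequence whose limit is both a subsolution and a supersolution. By Proposition \ref{prop_comparison}, this limit is $\Lambda$. For the last assertion, note that the empirical laws converge weakly to the law of $Y$ almost surely.
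\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Non-uniqueness for $H>\frac12$}\label{sec_non}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

In this section, $Z$ is an fBm with $\bE[Z_t^2]=t^{2H}$ and $H\in(\frac12,1)$, so that $\beta:=H/(1-H)>1$. We prove the following theorem, in which $n=1$ is always allowed.

\begin{theo}\label{theo_nonunique}
Let $\alpha>0$, and let $n$ be an integer with $1\leq n<\beta$. There is a compactly supported probability density $f\in C^n([0,\infty))$ for which \eqref{eq_MV} has physical solutions $\Lambda^-$ and $\Lambda^+$ with $\Lambda^-_t<\Lambda^+_t$ for all small $t>0$.
\end{theo}

We first define the density. For each $c>0$, the variable $\sup_{s\geq0}(Z_s-cs)$ has moments of all orders, by scaling and Gaussian concentration on dyadic intervals. Put $c_H:=\bE[\sup_{s\geq0}(Z_s-s)]\in(0,\infty)$. Since $(n+1)(1-H)<1$, we can fix $p$ so large that
\begin{equation}\label{eq_pmd}
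	m:=pH-1>0,\qquad d:=(p-1)\beta>(n+1)(m+1).
\end{equation}
For parameters $b,\omega>0$, to be chosen later, let
\begin{equation}\label{eq_G}
	G(x):=A_0x^d\big(1+b\cos(\omega x^{-m})\big),\qquad A_0:=c_Hp^\beta.
\end{equation}
We have $G^{(j)}(x)=O(x^{d-j(m+1)})$ as $x\downarrow0$. So $G$ is $C^{n+1}$ up to $0$, with $G(0)=G'(0)=0$. Choose a compactly supported probability density $f\in C^n([0,\infty))$ which equals $(1-G')/\alpha$ near $0$.

Now redefine $G(x):=x-\alpha F(x)$ for $x\geq0$, and $G(x):=0$ for $x<0$. Then \eqref{eq_G} remains true for small $x>0$, and
\begin{equation}\label{eq_Gbounds}
	|G(y)|\leq C|y|^d,\qquad|G'(y)|\leq C|y|,\qquad y\in\bR.
\end{equation}

Next we define test barriers. For $\kappa>0$ and $B\in(0,1)$, let $\ell=\ell^{\kappa,B}$ be the inverse of
\[
	\Theta(x):=\kappa p\int^x_0y^{p-1}\big(1+B\cos(\omega y^{-m})\big)^{1/\beta}\,\diff y,
\]
and put
\[
	\Psi(B):=\frac1{2\pi}\int^{2\pi}_0(1+B\cos z)^{1/\beta}\,\diff z.
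\]
The function $(1+B\cos z)^{1/\beta}-\Psi(B)$ has a bounded primitive. Integration by parts therefore gives
\begin{equation}\label{eq_Theta}
	\Theta(x)=\varrho x^p+O(x^{p+m}),\qquad\varrho:=\kappa\Psi(B).
\end{equation}

\begin{lemm}\label{lemm_expansion}
Suppose that $B=b\exp(-\frac12\omega^2m^2\varrho^{2H})$. Then, with $t=\Theta(x)$ and as $x\downarrow0$,
\[
	\alpha\Gamma_t[\ell]-\ell_t=A_0x^d\Big\{(\kappa^\beta-1)\big(1+B\cos(\omega x^{-m})\big)+o(1)\Big\}.
\]
\end{lemm}

\begin{proof}
Write $\max_{s\leq t}(\ell_s-Z_s)=x-Z_t+R$, where $R\geq0$. This maximum is nonnegative and $\ell_t=x$, so
\begin{equation}\label{eq_balance}
	\alpha\Gamma_t[\ell]-\ell_t=\bE[R]-\bE[G(x-Z_t+R)].
\end{equation}

\underline{The first term.} Put $z:=\Theta'(x)\asymp x^{p-1}$. By time reversal and scaling of $Z$, the variable $z^{-\beta}R$ has the law of
\[
	\max_{0\leq s\leq tz^{-1/(1-H)}}\big(Z_s-h_x(s)\big),\qquad h_x(s):=z^{-\beta}\big(\ell_t-\ell_{t-sz^{1/(1-H)}}\big).
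\]
Here $tz^{-1/(1-H)}\asymp x^{-m/(1-H)}\to\infty$. Moreover, $h_x(0)=0$ and $h_x'(s)=z/\Theta'(x-z^\beta h_x(s))$. Since $\Theta'(y)\leq Cz$ for $y\leq x$, we get $h_x(s)\geq cs$.

By \eqref{eq_pmd}, $z^\beta\asymp x^d=o(x^{m+1})$. Hence $\Theta'(x-z^\beta h)/z\to1$ uniformly for bounded $h$, and so $h_x(s)\to s$ locally uniformly. Dominated convergence, with the bound $\sup_s(Z_s-cs)$, gives $\bE[R^2]=O(x^{2d})$ and
\begin{equation}\label{eq_layer}
	\bE[R]=(c_H+o(1))z^\beta=A_0\kappa^\beta x^d\big(1+B\cos(\omega x^{-m})\big)+o(x^d).
\end{equation}

\underline{The second term.} By \eqref{eq_Gbounds} and the Cauchy--Schwarz inequality,
\[
	\bE|G(x-Z_t+R)-G(x-Z_t)|\leq C\bE[(x+|Z_t|+R)R]=o(x^d).
\]
The variable $Z_t$ has the law of $t^H\cN$ with $\cN$ standard normal, and $t^H=(\varrho^H+o(1))x^{m+1}$ by \eqref{eq_Theta}. For each fixed value of $\cN$,
\[
	\frac{x-t^H\cN}x\to1,\qquad(x-t^H\cN)^{-m}=x^{-m}+m\varrho^H\cN+o(1).
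\]
Also $x^{-d}|G(x-t^H\cN)|\leq C(1+|\cN|)^d$. Dominated convergence and the hypothesis on $B$ yield
\begin{align*}
	\bE[G(x-Z_t)]&=A_0x^d\big(1+b\,\bE[\cos(\omega x^{-m}+\omega m\varrho^H\cN)]\big)+o(x^d)\\
	&=A_0x^d\big(1+B\cos(\omega x^{-m})\big)+o(x^d).
\end{align*}
Inserting this and \eqref{eq_layer} into \eqref{eq_balance} proves the lemma.
\end{proof}

\begin{proof}[Proof of Theorem \ref{theo_nonunique}]
Since $1/\beta<1$, Jensen's inequality gives $\Psi(\frac12)<1$, while $\Psi(B)\to1$ as $B\downarrow0$. Fix $\Psi(\frac12)<\varrho_1<\varrho_2<1$, and set
\[
	b:=\tfrac12\exp\big(\tfrac12\omega^2m^2\varrho_1^{2H}\big),\qquad B_j:=b\exp\big(-\tfrac12\omega^2m^2\varrho_j^{2H}\big),\qquad\kappa_j:=\frac{\varrho_j}{\Psi(B_j)},\qquad j=1,2.
\]
Then $B_1=\frac12$, so $\kappa_1>1$. As $\omega\to\infty$ we have $B_2\to0$, so we can fix $\omega$ with $\kappa_2<1$.

Lemma \ref{lemm_expansion} applies to both barriers $\ell^j:=\ell^{\kappa_j,B_j}$, with the same density $f$. By \eqref{eq_Theta}, $\ell^j_t\sim(t/\varrho_j)^{1/p}$ as $t\downarrow0$. Hence there is $t_1>0$ such that
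\[
	\alpha\Gamma_t[\ell^1]>\ell^1_t>\ell^2_t>\alpha\Gamma_t[\ell^2],\qquad t\in(0,t_1].
\]
The continuous function $t\mapsto\ell^1_{t\wedge t_1}$ is a subsolution. By Lemma \ref{lemm_Perron} (i), some physical solution $\Lambda^+$ lies above it. Since $G(x)>0$ for some arbitrarily small $x$, Lemma \ref{lemm_Perron} (ii) gives a physical solution with $\Lambda^-\leq\ell^2$ on $[0,t_1)$. Thus $\Lambda^-<\Lambda^+$ on $(0,t_1)$.
\end{proof}

\begin{rem}\label{rem_open}
For $H<\frac12$, we do not know whether physical solutions can branch at $t=0$ when Assumption \ref{assum_nu} fails. For $H>\frac12$, we do not know whether they can branch at a positive time. The Brownian case corresponds to $\beta=1$, where both \eqref{eq_Kolmogorov} and the inequality $\Psi(\frac12)<1$ fail; for that case we refer to \cite{BH26,DNS22,Mu25,MS23}.
\end{rem}

\end{document}
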